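# Exact steady states of the boundary driven XYZ chain at finite dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the single-site Lindblad boundary terms for which the XYZ spin chain has hidden time-reversal symmetry for every length and every field at the opposite end. They are characterised by the divisibility of a binary quartic by a binary quadratic, and a steady state is then given in closed form in theta functions. The same formula solves a six-parameter family of XYZ chains with two dissipative ends. It also solves easy-plane XXZ chains pumped, at specific rates, towards two non-collinear directions.

## 1. Overview and introduction

A quantum spin chain coupled to reservoirs at its ends is commonly described by a Lindblad equation
$$
\frac{d\rho}{dt}=K\rho+\rho K^\dagger+\sum_j C_j\rho\, C_j^\dagger,\qquad K=-iH-\frac12\sum_j C_j^\dagger C_j, \tag{1.1}
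$$
in which each jump operator $C_j$ acts on the first or the last site, see the review [6]. A steady state is a density matrix for which the right hand side vanishes. We consider the XYZ Hamiltonian with boundary fields $b,b'\in\mathbb R^3$,
$$
H=\sum_{j=1}^{N-1}h_{j,j+1}+b\cdot\sigma_1+b'\cdot\sigma_N,\qquad h=\sum_{a=1}^3J_a\,\sigma^a\otimes\sigma^a . \tag{1.2}
$$
The couplings $J_a$ are real and non-zero. The chain is *fully anisotropic* if their squares are distinct.

For the classical exclusion process the steady state is known for all boundary rates, by the matrix product method of Derrida, Evans, Hakim and Pasquier [2]. For quantum chains only special boundary terms have been solved. Prosen [15] solved the XXZ chain with a source $\sigma^+$ and a sink $\sigma^-$. Karevski, Popkov and Schütz [5] showed that in the isotropic chain the two target directions may enclose any angle. The deformation of this twisted solution to anisotropic chains is left open in Prosen's review [16]. Yao et al. [20] and Popkov and Prosen [10] solved the XXZ chain with $\sigma^\pm$ at one end and a field at the other. Popkov and Schütz [13] found pure spin helix steady states, and Liu and Chen [8] solved a boundary driven transverse-field Ising chain.

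For the fully anisotropic chain there are two kinds of results. Popkov, Prosen and Zadnik [11, 12] and Popkov, Zhang and Prosen [14] obtained the steady state in the Zeno limit of infinitely strong dissipation. Zhang, Prosen and Popkov [21] solved a discrete-time circuit with boundary resets, whose continuous-time limit is again the Zeno limit. To our knowledge no steady state other than a product state has been found at finite dissipation. The general problem of finding all boundary processes with an exactly solvable steady state is raised in [12].

A precise notion of solvability is provided by the linear equations
$$
K\Omega=\Omega K^T,\qquad C_j\Omega=\pm\,\Omega\, C_j^T , \tag{1.3}
$$
where the sign may depend on $j$. If $\Omega\ne0$ solves (1.3), then $\Omega\Omega^\dagger/\operatorname{tr}\Omega\Omega^\dagger$ is a steady state. Indeed, for $\rho=\Omega\Omega^\dagger$ the right hand side of (1.1) equals
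$$
\Omega\Bigl(K+K^\dagger+\sum_jC_j^\dagger C_j\Bigr)^T\Omega^\dagger=0 .
$$
In this case we say, following Roberts, Lingenfelter and Clerk [17], that the chain has *hidden time-reversal symmetry*. The equations come from the absorber method of Stannigel, Rabl and Zoller [19], and they are closely related to quantum detailed balance [3]. Their relevance to the XXZ solutions was recognised in [20].

In this paper we find all dissipative left ends for which (1.3) is solvable for every $N$ and every $b'$, and we give $\Omega$ explicitly (Theorem 5.1). We also show when two such ends can be combined (Theorems 5.2 and 5.3). For the simplest new case, let $\operatorname{Im}\lambda>0$, let $I_a=\sqrt{J_a^2+\lambda}$ be the principal root, and take
$$
\begin{gathered}
C=\gamma\,(I_1\sigma^1_1+iI_2\sigma^2_1),\qquad C'=\gamma\,(I_1\sigma^1_N-iI_2\sigma^2_N),\\
\gamma^2=\frac{\operatorname{Im}I_3}{\operatorname{Re}(\bar I_1I_2)},\qquad b=-b'=(0,0,\operatorname{Re}I_3).
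\end{gathered}\tag{1.4}
$$
The dissipation strength $\operatorname{Im}I_3$ takes every positive value.

In §2 we describe the relevant boundary terms by points on an elliptic curve. In §3 we solve (1.3) in a basis of product vectors in which removing a site shifts these points. The converse is proved in §4, and §5 contains the main theorems and their special cases. Theta functions are written as in [9, Ch. 20]. Dot and cross products on $\mathbb C^3$ are bilinear, $e_1,e_2,e_3$ is the standard basis, and $J=\operatorname{diag}(J_1,J_2,J_3)$.

## 2. Admissible boundary terms and theta functions

In this section we introduce the divisibility condition and recall the vertex-face vectors of Baxter [1].

Adding a scalar to a jump operator amounts to changing the field, so we take the jump operators at the left end to be $c_j\cdot\sigma_1$ with $c_j\in\mathbb C^3$. Put
$$
k=-ib-\frac i2\sum_j\bar c_j\times c_j , \tag{2.1}
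$$
and define $k'$ in the same way at the right end. Up to a scalar, which drops out of (1.3), $K$ equals
$$
K_N(k)=-i\sum_{j=1}^{N-1}h_{j,j+1}+k\cdot\sigma_1+k'\cdot\sigma_N .
$$
For a single jump operator and the plus sign we have to solve
$$
K_N(k)\,\Omega=\Omega\,K_N(k)^T,\qquad (c\cdot\sigma_1)\,\Omega=\Omega\,(c\cdot\sigma_1)^T. \tag{2.2}
$$
These equations make sense for arbitrary complex $J,c,k,k'$, and we study them in that generality.

For $\varphi,\chi\in\mathbb C^2$ let $[\varphi,\chi]=\varphi_1\chi_2-\varphi_2\chi_1$, let $\varphi^\vee$ be the row vector $[\varphi,\cdot\,]$, and put
$$
s(\varphi,\chi)=\bigl([\varphi,\sigma^a\chi]\bigr)_{a=1}^3=\bigl(\varphi_1\chi_1-\varphi_2\chi_2,\ i(\varphi_1\chi_1+\varphi_2\chi_2),\ -\varphi_1\chi_2-\varphi_2\chi_1\bigr).
$$
Then
$$
s(\varphi,\chi)\cdot\sigma=\varphi\chi^\vee+\chi\varphi^\vee,\qquad \chi\varphi^\vee-\varphi\chi^\vee=[\varphi,\chi], \tag{2.3}
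$$
$$
s(\varphi,\chi)\cdot s(\varphi',\chi')=[\varphi,\varphi'][\chi',\chi]+[\varphi,\chi'][\varphi',\chi]. \tag{2.4}
$$
Every $c\neq0$ is of the form $s(\varphi,\chi)$, and $\varphi,\chi$ are then the eigenvectors of $c\cdot\sigma$. With $s=s(\varphi,\varphi)$ we define a binary quadratic and a binary quartic by
$$
P_c(\varphi)=c\cdot s,\qquad Q_k(\varphi)=(k\cdot s)^2+Js\cdot Js .
$$
We call $(c,k)$ **admissible** if $c\ne0$ and $P_c$ divides $Q_k$. This depends only on the line $\mathbb Cc$ and on $k$ modulo that line.

We use a vector function $\psi(x)$, an odd function $\theta$, a function $\kappa$ and constants $\eta,J_0$ with $J_0\theta(2\eta)\ne0$, such that
$$
[x,y]=\kappa(x+y)\,\theta(x-y),\qquad Js(x,x)=J_0\,s(x+\eta,x-\eta). \tag{2.5}
$$
Here $[x,y]=[\psi(x),\psi(y)]$ and $s(x,y)=s(\psi(x),\psi(y))$. There are two cases.

*The elliptic case.* Let $\psi(x)=(\theta_3(2x|2\tau),\theta_2(2x|2\tau))^T$ and $\theta=\kappa=\theta_1(\cdot|\tau)$. Watson's identities [9, §20.7(v)] give the first part of (2.5), and also
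$$
s(x,y)=\bigl(\theta_4(x+y)\theta_4(x-y),\ i\theta_3(x+y)\theta_3(x-y),\ -\theta_2(x+y)\theta_2(x-y)\bigr).
$$
So the second part holds for
$$
(J_1,J_2,J_3)=J_0\Bigl(\frac{\theta_4(2\eta)}{\theta_4(0)},\frac{\theta_3(2\eta)}{\theta_3(0)},\frac{\theta_2(2\eta)}{\theta_2(0)}\Bigr).
$$
Every complex $J$ with distinct non-zero squares has this form. To see this, take the squared modulus to be $(J_1^2-J_2^2)/(J_1^2-J_3^2)$ and choose a point with $\operatorname{dn}=J_2/J_1$ and $\operatorname{cn}=J_3/J_1$. We write $E=\mathbb C/(\pi\mathbb Z+\pi\tau\mathbb Z)$, and $\equiv$ for equality in $E$. The function $\psi$ induces a double cover $E\to\mathbb P^1$ with fibres $\{\pm x\}$.

*The trigonometric case.* Here $J=\operatorname{diag}(1,1,\cos2\eta)$, and (2.5) holds with $\psi(x)=(e^{-ix},e^{ix})^T$, $\theta=\sin$, $\kappa=-2i$ and $J_0=1$.

In both cases we put
$$
\begin{aligned}
\delta(x)&=iJ_0[x+\eta,x-\eta]=iJ_0\theta(2\eta)\kappa(2x), & q_c(x)&=c\cdot s(x,x),\\
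g_k(x)&=k\cdot s(x,x)+\delta(x), & r(x)&=k'\cdot s(x,x)-\delta(x).
\end{aligned}
$$
From (2.3) and (2.5) we obtain
$$
k\cdot s(x,x)-iJs(x,x)\cdot\sigma=g_k(x)-2iJ_0\,\psi(x-\eta)\psi(x+\eta)^\vee . \tag{2.6}
$$
Taking determinants gives $Q_k(\psi(x))=g_k(x)\bigl(g_k(x)-2\delta(x)\bigr)$.

We say that $u,v$ are **roots** of $(c,k)$ if the following hold:

- $c$ is a non-zero multiple of $s(u,v)$, and $\kappa(u+v)\ne0$;
- $g_k(u)=g_k(v)=0$;
- either $\theta(u-v)\neq0$, or $u=v$ and $g_k'(u)=0$.

**Lemma 2.1.** *In the elliptic case $(c,k)$ is admissible if and only if it has roots $u,v$. Then $(u)+(v)$ is the divisor of common zeros of $g_k$ and $q_c$ on $E$.*

*Proof.* The functions $g_k,q_c,\delta$ are combinations of the four $\theta_a(2x)$, so they are sections of one line bundle on $E$. Since $s(x,x)$ is even and $\delta$ is odd, $Q_k(\psi(x))=g_k(x)g_k(-x)$. Hence the divisor of $Q_k$ on $\mathbb P^1$ is the image of $\operatorname{div}g_k$. By (2.4) the zeros of $P_{s(\varphi,\chi)}$ are $\varphi$ and $\chi$. So $(c,k)$ is admissible precisely when $c\parallel s(u,v)$ for some $u,v$ with $(u)+(v)\le\operatorname{div}g_k$.

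No divisor $(x)+(-x)$ is contained in $\operatorname{div}g_k$. Otherwise it would be contained in the divisor of $g_k(\cdot)-g_k(-\,\cdot)=2\delta$, whose zeros are simple and satisfy $x\equiv-x$. This shows that $u+v\not\equiv0$. It also gives the last statement, because $\operatorname{div}q_c=(u)+(v)+(-u)+(-v)$. $\square$

Next we realise admissible pairs by Lindblad terms. Let $c_0,k_0\in\mathbb C^3$, and suppose that the real vector $\ell=i\,\bar c_0\times c_0$ is non-zero. This says that $c_0\cdot\sigma$ is not normal. The map $\mu\mapsto\operatorname{Re}(\mu c_0)$ is then a bijection from $\mathbb C$ onto the real plane $\ell^\perp$. So there are unique $\Gamma\in\mathbb R$ and $b\in\mathbb R^3$ with
$$
-ib-\tfrac12\Gamma\ell\in k_0+\mathbb Cc_0,\qquad\text{and}\qquad \Gamma=-2\operatorname{Re}(k_0\cdot\ell)/|\ell|^2 . \tag{2.7}
$$
If $\Gamma>0$, the jump operator $\sqrt\Gamma\,c_0\cdot\sigma$ and the field $b$ give $k\in k_0+\mathbb Cc_0$ in (2.1).

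For a unit vector $n\in\mathbb R^3$ let $\nu=f_1+if_2$, where $(f_1,f_2,n)$ is a positively oriented orthonormal frame. Then $\nu\times n=i\nu$ and $|\nu_a|^2=1-n_a^2$. We write $|\pm n\rangle$ for the unit eigenvectors of $n\cdot\sigma$.

**Proposition 2.2.** *Let $J$ be real, $\operatorname{Im}\lambda>0$, and $I=\operatorname{diag}(I_1,I_2,I_3)$ with $I_a=\sqrt{J_a^2+\lambda}$ in the open first quadrant. Put $c_0=I\nu$ and $k_0=-iIn$.*

(i) *The pair $(c_0,k_0)$ is admissible, $\ell\ne0$, and*
$$
\Gamma=\frac4{|\ell|^2}\sum_{a=1}^3n_a^2\,\operatorname{Im}(I_a)\operatorname{Re}(\bar I_{a+1}I_{a+2})>0\qquad(\text{indices modulo }3).
$$

(ii) *In the elliptic case the sum $u+v\in E$ of the roots does not depend on $n$.*

We call the jump operator and field obtained from (2.7) the *end of type $(\lambda,n)$*.

*Proof.* (i) For $s=s(\varphi,\varphi)$ we have $s\cdot s=0$, so
$$
Js\cdot Js=Is\cdot Is=(n\cdot Is)^2+(\nu\cdot Is)(\bar\nu\cdot Is).
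$$
Thus $Q_{k_0}=P_{I\nu}P_{I\bar\nu}$. From $I\nu\times In=i\det(I)\,I^{-1}\nu$ we get
$$
In\cdot\ell=-\sum_a(1-n_a^2)\,\bar I_aI_{a+1}I_{a+2}.
$$
Substitute $1-n_a^2=n_{a+1}^2+n_{a+2}^2$ and take imaginary parts. This gives
$$
-2\operatorname{Re}(k_0\cdot\ell)=4\sum_a n_a^2\operatorname{Im}(I_a)\operatorname{Re}(\bar I_{a+1}I_{a+2}),
$$
which is positive because the $I_a$ lie in the open first quadrant.

(ii) The matrix $A(x)=\delta(x)-iIs(x,x)\cdot\sigma$ is non-zero, and its determinant is $\delta(x)^2+Q_0(\psi(x))=0$. So $x\mapsto\ker A(x)$ is a holomorphic map $E\to\mathbb P^1$ that does not involve $n$. In the basis $|\pm n\rangle$ the components of $A(x)|n\rangle$ are $g_{k_0}(x)$ and, up to a constant phase, $q_{c_0}(x)$. By Lemma 2.1, $(u)+(v)$ is the fibre of this map over $\mathbb C|n\rangle$. By Abel's theorem all fibres have the same sum. $\square$

## 3. Solution in the path basis

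We now solve (2.2) by removing one site at a time. Throughout this section $k'$ is arbitrary, and $M(x)=\psi(x)\psi(x)^T$. Contracting the first site defines
$$
K_{xy}=(\psi(x)^\vee\otimes1)\,K_N(k)\,(\psi(y)\otimes1),\qquad X^{xy}=(\psi(x)^\vee\otimes1)\,X\,(\psi(y)^\vee\otimes1)^T .
$$
For $N\ge2$ we have
$$
K_{xy}=k\cdot s(x,y)-iJs(x,y)\cdot\sigma_2+[x,y]\,K_{N-1}(0), \tag{3.1}
$$
where $K_{N-1}$ acts on the sites $2,\dots,N$.

**Lemma 3.1.** *Let $N\geq 2$, $[u,v]\ne0$ and $k^+=iJs(u,v)/[u,v]$. Up to additive scalars,*
$$
K_{vu}=[v,u]\,K_{N-1}(k^+),\qquad K_{uv}=[u,v]\,K_{N-1}(-k^+).
$$
*Moreover $g_{\pm k^+}$ vanishes at $u\pm\eta$ and at $v\mp\eta$.*

*Proof.* The first statement is (3.1). By (2.4) and (2.5),
$$
k^+\cdot s(x,x)=iJ_0\,\frac{[u,x+\eta][x-\eta,v]+[u,x-\eta][x+\eta,v]}{[u,v]}.
$$
At $x=u+\eta$ and at $x=v-\eta$ the second product vanishes, and the right hand side equals $iJ_0[x-\eta,x+\eta]=-\delta(x)$. Interchanging $u$ and $v$ gives the statement for $-k^+$. $\square$

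Put $u_m=u+m\eta$, $v_m=v-m\eta$ and $S_N=\{-N,-N+2,\dots,N\}$. Given numbers $f_m$, $m\in S_N$, define operators $\Omega^n_m$ on $n$ sites, for $m\in S_{N-n}$, by
$$
\Omega^0_m=f_m,\qquad \Omega^n_m=\frac{M(u_m)\otimes\Omega^{n-1}_{m+1}-M(v_m)\otimes\Omega^{n-1}_{m-1}}{\theta(u_m-v_m)} . \tag{3.2}
$$
Equivalently,
$$
\Omega^N_0=\sum_{m_1,\dots,m_N}f_{m_N}\bigotimes_{j=1}^N\frac{(m_j-m_{j-1})\,M(x_j)}{\theta(u-v+2m_{j-1}\eta)} . \tag{3.3}
$$
The sum is over paths with $m_0=0$ and $m_j-m_{j-1}=\pm1$. For a step up $x_j=u_{m_{j-1}}$, and for a step down $x_j=v_{m_{j-1}}$.

**Proposition 3.2.** *Let $(c,k)$ have roots $u,v$ with $\theta(u_m-v_m)\ne0$ for $|m|<N$.*

(i) *The solutions of (2.2) are precisely the operators (3.3) for which*
$$
r(u_m)f_{m+1}=r(v_m)f_{m-1},\qquad m\in S_{N-1}. \tag{3.4}
$$

(ii) *The operator (3.3) satisfies $(c'\cdot\sigma_N)\Omega=\Omega(c'\cdot\sigma_N)^T$ if and only if (3.4) holds with $q_{c'}$ in place of $r$.*

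(iii) *With $d_m=\binom N{(N+m)/2}$,*
$$
\operatorname{rank}\Omega^N_0=\sum_{f_m\ne0}d_m,\qquad \det\Omega_0^N=\pm\,\kappa(u+v)^{N2^N}\prod_{m\in S_N}f_m^{\,d_m}.
$$

*Proof.* (i) We use induction on $N$. The vectors $\psi(u),\psi(v)$ are eigenvectors of $c\cdot\sigma$ with opposite non-zero eigenvalues. So the second equation in (2.2) says that $\Omega^{uv}=\Omega^{vu}=0$, that is,
$$
\Omega=\frac{M(u)\otimes X-M(v)\otimes Y}{\theta(u-v)} .
$$
The four contractions of the first equation are
$$
K_{vu}X=XK_{vu}^T,\qquad K_{uv}Y=YK_{uv}^T, \tag{3.5}
$$
$$
K_{uu}X=YK_{vv}^T,\qquad K_{vv}Y=XK_{uu}^T. \tag{3.6}
$$
For $N=1$ all these quantities are scalars. Since $g_k(u)=g_k(v)=0$, we have $K_{uu}=r(u)$ and $K_{vv}=r(v)$, and we obtain (3.4).

Let $N\ge2$. By (2.6), $K_{uu}$ and $K_{vv}$ act on the second site as the rank one matrices
$$
K_{uu}=-2iJ_0\,\psi(u_{-1})\psi(u_1)^\vee,\qquad K_{vv}=-2iJ_0\,\psi(v_1)\psi(v_{-1})^\vee .
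$$
Multiplying the first equation of (3.6) on the right by $(\psi(v_1)^\vee)^T$ gives $X^{u_1v_1}=0$. Multiplying it on the left by $\psi(u_{-1})^\vee$ gives $Y^{u_{-1}v_{-1}}=0$. In the same way the second equation gives $X^{v_1u_1}=Y^{v_{-1}u_{-1}}=0$. So (3.6) forces
$$
X=\frac{M(u_1)\otimes X_+-M(v_1)\otimes X_-}{\theta(u_1-v_1)},\qquad Y=\frac{M(u_{-1})\otimes Y_+-M(v_{-1})\otimes Y_-}{\theta(u_{-1}-v_{-1})}. \tag{3.7}
$$
For $X,Y$ of this form, (2.5) gives
$$
K_{uu}X-YK_{vv}^T=2iJ_0\,\kappa(u+v)\,\psi(u_{-1})\psi(v_1)^T\otimes(X_--Y_+).
$$
The same formula, with the first tensor factor transposed, holds for $XK_{uu}^T-K_{vv}Y$. Hence (3.6) is equivalent to (3.7) together with $X_-=Y_+$.

By Lemma 3.1, conditions (3.5) and (3.7) say that $X$ and $Y$ solve (2.2) on $N-1$ sites, for pairs with roots $u_1,v_1$ and $u_{-1},v_{-1}$ respectively. By induction $X=\Omega^{N-1}_1$ and $Y=\Omega_{-1}^{N-1}$, formed from two sequences that satisfy (3.4) on their ranges. The terms of (3.3) are linearly independent, so $X_-=Y_+$ holds precisely when the two sequences agree on $S_{N-2}$. This proves (i).

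(ii) By (3.2), $\Omega_0^N$ is a sum of linearly independent operators on $N-1$ sites, tensored with the $\Omega^1_m$ for $m\in S_{N-1}$. Apply the calculation for $N=1$ to each $\Omega^1_m$, with $c'\cdot\sigma$ in place of $K_1(k)$.

(iii) Let $V$ be the matrix with columns $\psi(u_m),\psi(v_m)$. Then
$$
\theta(u_m-v_m)\,\Omega^n_m=(V\otimes1)\operatorname{diag}\bigl(\Omega^{n-1}_{m+1},-\Omega^{n-1}_{m-1}\bigr)(V\otimes1)^T,
$$
and $\det V=\kappa(u+v)\theta(u_m-v_m)$. Both formulas follow by induction. $\square$

*Remark 3.3.* The recursion (3.2) is given by Sklyanin's difference operators [18], and its two-point form is that of the line modules of Levasseur and Smith [7]. In that language admissibility says that the line $c\cdot s=s_0+k\cdot s=0$ in $\mathbb P^3$ is a secant of the curve $s\cdot s=s_0^2+Js\cdot Js=0$. Bidiagonal matrix products with rank one entries also occur in [14] and [21].

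Proposition 3.2 excludes the case $u=v$ of a nilpotent jump operator, so we need a limiting form. Let $(c,k)$ have roots $u,v$, and let $F$ be a non-zero entire function such that
$$
F(x)\,r(u+v-x)=F(u+v-x)\,r(x). \tag{3.8}
$$
Let $\Omega(t)$ be the operator (3.3) with $(u,v)$ replaced by $(u+t,v-t)$ and with
$$
f_m=\prod_{j\in S_{N-1},\ j<m}\frac{F(v-t-j\eta)}{F(u+t+j\eta)} . \tag{3.9}
$$
It is meromorphic in $t$ and not identically zero. We define $\Omega_F$ to be its first non-zero Laurent coefficient at $t=0$. We call the data *regular* if $\theta(u_m-v_m)\ne0$ for $0<|m|<N$, and $F(u_m)F(v_m)\ne0$ for $m\in S_{N-1}$.

**Proposition 3.4.** *The operator $\Omega_F$ solves (2.2). If $F=q_{c'}$, then also $(c'\cdot\sigma_N)\Omega_F=\Omega_F(c'\cdot\sigma_N)^T$. For regular data $\Omega(t)$ is holomorphic at $0$, and $\Omega_F=\Omega(0)$ is invertible.*

*Proof.* We first find a holomorphic $k(t)$ with $k(0)=k$ such that $g_{k(t)}$ vanishes at $u+t$ and $v-t$. If $u\ne v$, these are two independent linear conditions on $k(t)$. If $u=v$, replace them by their sum and their difference divided by $t$. At $t=0$ these become $g_k(u)=g_k'(u)=0$, and they are independent because $[\psi'(u),\psi(u)]=\kappa(2u)\theta'(0)\ne0$. So $k(t)$ exists in both cases.

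For small $t\ne0$, Proposition 3.2 applies to the pair $(s(u+t,v-t),k(t))$. The numbers (3.9) satisfy (3.4) with $F$ in place of $r$, and hence (3.4) itself by (3.8). Taking the leading coefficient at $t=0$ proves the first two statements.

Now let the data be regular. The $f_m$ are holomorphic and non-zero at $t=0$, so $\Omega(t)$ is holomorphic there if $u\ne v$. If $u=v$, then at $t=0$ we have $f_m=f_{-m}$ and $u_m=v_{-m}$. Induction on $n$ in (3.2) shows that every $\Omega^n_m$ is holomorphic at $0$ and that $\Omega^n_m=\Omega^n_{-m}$ there. Indeed, the denominator vanishes only for $m=0$, where it has a simple zero, and then the numerator vanishes too. The determinant formula extends to $t=0$ by continuity. $\square$

## 4. Chains of length two

In this section we show that admissibility is necessary. No parametrisation is used, and $J$ is only assumed to be invertible.

**Proposition 4.1.** *Let $N=2$, and let there be at least one non-zero jump operator at the left end and none at the right end. If (1.3) has a non-zero solution for every $b'\in\mathbb R^3$, then all $c_j$ are multiples of one vector $c$, and $(c,k)$ is admissible.*

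*Proof.* We repeatedly use that for $w\ne0$ the map $t\mapsto w\times t$ has rank two, and that its eigenspaces are one-dimensional.

Write $\Omega=\widehat\Omega\,(\sigma^2\otimes\sigma^2)$. Since $\sigma^2(\sigma^a)^T\sigma^2=-\sigma^a$, the first equation of (1.3) becomes
$$
-i[h,\widehat\Omega]+\{k\cdot\sigma_1+k'\cdot\sigma_2,\widehat\Omega\}=0 .
$$
The second says that $\widehat\Omega$ anticommutes with $c_j\cdot\sigma_1$ for the plus sign, and commutes with it for the minus sign. Expand
$$
\widehat\Omega=x+z\cdot\sigma_1+z'\cdot\sigma_2+\sum_{a,b}\omega_{ab}\,\sigma^a\otimes\sigma^b .
$$
Define linear maps on $\mathbb C^3\otimes\mathbb C^3$ by
$$
\alpha(p\otimes t)=Jp\times t+(k\cdot p)t,\qquad \beta(p\otimes t)=p\times Jt,\qquad (p\otimes t)w=(t\cdot w)p .
$$
By the Pauli relations the equations split into an even part,
$$
\alpha(\omega)+xk'=0,\qquad \omega k'-\beta(\omega)+xk=0, \tag{4.1}
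$$
and an odd part, which includes
$$
\sum_aJ_a(e_a\times z)\otimes e_a+z\otimes k'+T(z')=0,\qquad T(z')=k\otimes z'+\sum_aJ_a\,e_a\otimes(e_a\times z'). \tag{4.2}
$$
The conditions from the jump operators respect this splitting. For a given parity and given signs, the $k'$ that admit a non-zero solution form an algebraic set. Since $i\mathbb R^3$ is Zariski dense in $\mathbb C^3$, one parity and one choice of signs work for all $k'\in\mathbb C^3$.

*Step 1: no minus sign occurs.* Suppose that a jump vector $c\neq0$ carries the minus sign. Then $\omega=c\otimes y$ and $z\in\mathbb Cc$.

Consider an even solution. If $x\neq0$, normalise $x=1$. The second equation of (4.1), taken modulo $\mathbb Cc$, confines $y$ to a proper affine subspace, and the first then does the same for $k'$. If $x=0$, the first equation confines $y$ to a line, and the second fixes $k'\cdot y$. So there is no even solution for generic $k'$.

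Consider an odd solution. The map $T$ is injective, because a tensor of rank two cannot cancel one of rank at most one. So we may normalise $z=c$. Solvability for all $k'$ then forces the image of $T$ to be $c\otimes\mathbb C^3$. Contracting the first factor with a non-zero $w\in c^\perp$ gives $(k\cdot w)z'+Jw\times z'=0$ for all $z'$, which is impossible.

*Step 2: a linear dependence.* All signs are now plus. Hence $x=0$, $z'=0$ and $\omega\in W\otimes\mathbb C^3$, where $W=\bigcap_jc_j^\perp$. Comparing ranks in (4.2) gives $z=0$. By (4.1), $\omega$ lies in
$$
U=\{\omega\in W\otimes\mathbb C^3:\ \alpha(\omega)=0,\ \beta(\omega)\in W\}.
$$
Letting $k'$ tend to infinity in the direction $w$, we find for every $w$ a non-zero $\omega\in U$ with $\omega w=0$. So $\dim U\geq2$.

If $0\neq p\otimes t\in U$, then $t$ lies in an eigenspace of $t\mapsto Jp\times t$ determined by $p$. Thus $U$ is not contained in any $p\otimes\mathbb C^3$. In particular $\dim W=2$, so all $c_j$ are multiples of one vector $c$.

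If $\dim U=2$, a basis of $U$ would consist of two independent linear maps $w\mapsto\omega w$ whose values are dependent at every $w$. Such maps have a common one-dimensional range, which we have just excluded. So $\dim U\ge3$, and the four equations that define $U$ in the six-dimensional space $c^\perp\otimes\mathbb C^3$ are dependent. This means that there is $(y,\mu)\ne0$ with
$$
y\times Jp+(k\cdot p)y+\mu J(c\times p)=0\qquad\text{for all }p\in c^\perp .
$$
Here $y\ne0$, since $c\times p$ does not vanish on all of $c^\perp$. With $Y=y\cdot\sigma$ and $G(p)=k\cdot p-iJp\cdot\sigma$, the relation says that
$$
YG(p)+i\mu\,G(c\times p)\ \text{ is a scalar matrix for all }p\in c^\perp . \tag{4.3}
$$
Note that $Q_k(\varphi)=\det G(s(\varphi,\varphi))$.

*Step 3: $c=s(\varphi,\chi)$ with $\varphi,\chi$ independent.* The plane $c^\perp$ has the basis $p_+=s(\varphi,\varphi)$, $p_-=s(\chi,\chi)$. These are eigenvectors of $p\mapsto c\times p$ with opposite eigenvalues. By (4.3) the matrices $(Y\pm\zeta)G(p_\pm)$ are scalar for some $\zeta\in\mathbb C$.

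Suppose that $G(p_+)$ is invertible. Then $Y+\zeta$ is a non-zero multiple of its inverse, so $y\parallel Jp_+$. Since $\det(Y-\zeta)=\det(Y+\zeta)\ne0$, the matrix $G(p_-)$ is a multiple of $(Y-\zeta)^{-1}$, so $y\parallel Jp_-$ as well. This is a contradiction. Hence $Q_k(\varphi)=0$, and by symmetry $Q_k(\chi)=0$.

*Step 4: $c=s(\varphi,\varphi)$.* Choose $\chi$ independent of $\varphi$ and put $p=s(\varphi,\chi)$. Then $c^\perp$ has the basis $c,p$, and $c\times p\in\mathbb Cc$. By (4.3) the matrices $YG(c)$ and $YG(p)+\zeta G(c)$ are scalar for some $\zeta$.

If $G(c)$ were invertible, $G(p)$ would be a polynomial in $G(c)$, which gives the contradiction $Jp\parallel Jc$. So $G(c)$ has rank one and $YG(c)=0$. As $Y$ is traceless, $\ker Y=\operatorname{im}Y=\operatorname{im}G(c)$. The scalar matrix $YG(p)+\zeta G(c)$ has its image in this line, so it is zero. Therefore $G(p)$ maps $\ker G(c)$ into $\operatorname{im}G(c)$, and
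$$
Q_k(\varphi+t\chi)=\det\bigl(G(c)+2tG(p)\bigr)+O(t^2)=O(t^2).
$$
In both Step 3 and Step 4, $P_c$ divides $Q_k$. $\square$

## 5. Steady states of the XYZ chain

We now combine the results of §§2–4, discuss special cases, and close with the questions that remain.

For uniqueness we use Frigerio's theorem [4]: if there is an invertible steady state, and only scalars commute with $H$ and all $C_j,C_j^\dagger$, then the steady state is unique. The second hypothesis holds whenever $c\cdot\sigma$ is not normal. In that case $c\cdot\sigma$ and its adjoint generate all $2\times2$ matrices, so an element of the commutant acts trivially on the first site. If it acts trivially on the sites $1,\dots,j$, it commutes with the coefficients $J_a\sigma^a_{j+1}$ of $\sigma_j^a$ in $H$, and so it acts trivially on site $j+1$.

**Theorem 5.1.** *Consider the chain (1.1), (1.2) with $J_1J_2J_3\ne0$. Fix a field and a non-empty finite family of non-zero jump operators $c_j\cdot\sigma_1$ at the left end, and let the right end carry only the field $b'$. The following are equivalent.*

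(i) *The chain has hidden time-reversal symmetry for every $N$ and every $b'\in\mathbb R^3$.*

(ii) *It has hidden time-reversal symmetry for $N=2$ and every $b'\in\mathbb R^3$.*

(iii) *All $c_j$ are multiples of one vector $c$, and $P_c$ divides $Q_k$, with $k$ given by (2.1).*

*Suppose that these conditions hold and that the chain is fully anisotropic. Then $\Omega_F\Omega_F^\dagger/\operatorname{tr}\Omega_F\Omega_F^\dagger$ is a steady state, where $\Omega_F$ is given by (3.3) and (3.9) with*
$$
F(x)=-i\,b'\cdot s(x,x)-iJ_0\,\theta_1(2\eta)\theta_1(2x).
$$
*If the data are regular and $c\cdot\sigma$ is not normal, this state has full rank and is the only steady state.*

*Proof.* Clearly (i) implies (ii), and (ii) implies (iii) by Proposition 4.1. For a fully anisotropic chain the rest follows from Lemma 2.1, Proposition 3.4 with $F=r$, and Frigerio's theorem. Here $r$ is non-zero because its odd part is $-\delta$.

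It remains to derive (i) from (iii) for the other $J$. The admissible complex triples $(J,c,k)$ are locally defined by two equations in $\mathbb C^9$, so every component of this set has dimension at least seven. For fixed $J$ the admissible pairs form a set of dimension at most four. Indeed, if $c\cdot c\ne0$, admissibility fixes $k$ modulo $\mathbb Cc$ up to finitely many choices. If $c\cdot c=0$, it fixes $k\cdot c$ up to sign.

So the triples in which the $J_a^2$ are not distinct and non-zero form a set of dimension at most six. Every admissible triple is therefore a limit of admissible triples in the elliptic case. The existence of a non-zero solution of (2.2) is a closed condition, and (i) follows. $\square$

**Theorem 5.2.** *Let a fully anisotropic chain have one jump operator at each end. Suppose that $(c,k)$ and $(c',k')$ are admissible, and that their roots satisfy*
$$
u+v\equiv u'+v'. \tag{5.1}
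$$
*Then for every $N$ the operator $\Omega_F$ with $F=q_{c'}$ solves (1.3), and so it gives a steady state.*

*In particular this applies to ends of types $(\lambda,n)$ and $(\lambda,n')$, for every $\lambda$ in the upper half plane and all unit vectors $n,n'$. For fixed $N$ and $\lambda$, for all but finitely many $n$, and then for all but finitely many $n'$, this steady state has full rank and is unique.*

*Proof.* The function $r(x)=g_{k'}(-x)$ vanishes on the divisor $(-u')+(-v')$. Hence $r/q_{c'}$ is an elliptic function whose polar divisor is at most $(u')+(v')$. Every such function is invariant under $x\mapsto u'+v'-x$. So (5.1) implies (3.8), and Proposition 3.4 applies. For ends with the same $\lambda$, (5.1) is Proposition 2.2(ii).

The proof of that proposition shows that different unit vectors have disjoint sets of roots. With $u+v$ fixed, the conditions $\theta(u_m-v_m)\ne0$ exclude finitely many $u\in E$, and so finitely many $n$. The conditions $F(u_m)F(v_m)\neq0$ then exclude finitely many roots at the right end, and so finitely many $n'$. In the remaining cases the data are regular, and $c\cdot\sigma$ is not normal since $\ell\neq0$. $\square$

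If representatives are chosen with $u+v=u'+v'$, the weights in Theorem 5.2 are elliptic hypergeometric terms:
$$
\frac{f_{m+1}}{f_{m-1}}=\frac{\theta_1(v+u'-m\eta)\,\theta_1(v+v'-m\eta)}{\theta_1(u+u'+m\eta)\,\theta_1(u+v'+m\eta)} .
$$

In the trigonometric case there is a family that needs no condition like (5.1). It gives twisted driving for the easy-plane XXZ chain.

**Theorem 5.3.** *Let $J=\operatorname{diag}(1,1,\Delta)$, with $\Delta=\cos2\eta\ne0$ and $0<2\eta<\pi$. Let $n,n'$ be any unit vectors with $0<n_3<1$ and $-1<n_3'<0$. Take*
$$
\begin{aligned}
C&=\sqrt{\Gamma}\,|n\rangle\langle-n|_1,&\Gamma&=4n_3\sqrt{1-\Delta^2},& b&=\sqrt{1-\Delta^2}\;n\times e_3,\\
C'&=\sqrt{\Gamma'}\,|n'\rangle\langle-n'|_N,&\Gamma'&=-4n'_3\sqrt{1-\Delta^2},& b'&=-\sqrt{1-\Delta^2}\;n'\times e_3 .
\end{aligned}
$$
*Choose $u,u'$ with $\psi(u)\parallel|n\rangle$ and $\psi(u')\parallel|n'\rangle$. Then the trigonometric operator $\Omega_F$ with $v=u$ and $F(x)=\sin^2(x-u')$ solves (1.3). If $\sin2m\eta\ne0$ for $0<m<N$, the resulting steady state has full rank and is unique.*

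*Proof.* Up to a phase $c=\frac12\sqrt\Gamma\,\nu$, and (2.1) gives $k=\sin2\eta\,(n_3n-i\,n\times e_3)$. The vector $n_3n-i\,n\times e_3-e_3$ is orthogonal to $n$ and to $\nu$, so it lies in $\mathbb C\nu$. Hence $k\in\sin2\eta\,e_3+\mathbb Cc$, and likewise $k'\in-\sin2\eta\,e_3+\mathbb Cc'$.

Now $e_3\cdot s(x,x)=-2$ and $\delta=2\sin2\eta$. So $g_k$ is a multiple of $q_c$, and $r$ is a multiple of $q_{c'}$. By (2.4) these two functions are proportional to $\sin^2(x-u)$ and $\sin^2(x-u')$. Thus $u,u$ are roots of $(c,k)$, and (3.8) holds.

Since $\eta$ is real, the Bloch vectors of the $\psi(u+m\eta)$ have third component $n_3\neq n_3'$. So $F(u+m\eta)\ne0$ for all $m$. Apply Proposition 3.4 and Frigerio's theorem. $\square$

*Remark 5.4.* (i) In a fully anisotropic chain almost every jump operator $c_0\cdot\sigma$ is admissible for exactly two choices of rate and field. For generic $c_0\parallel s(u,v)$, the four choices of roots $\pm u,\pm v$ give four classes $k_0+\mathbb Cc_0$, in two opposite pairs. Opposite classes have opposite $\Gamma$ in (2.7). The numerator of $\Gamma$ is real analytic on the connected set $[u,v]\neq0$. It is not identically zero, by Proposition 2.2 with $n=e_3$.

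(ii) For pumping towards $n$ at rate $\Gamma$ we have $c\parallel\nu$ and $\Gamma=4\operatorname{Re}(k\cdot n)$. Admissibility then reads
$$
(k\cdot\nu)^2=-J\nu\cdot J\nu,\qquad (k\cdot\nu)(k\cdot n)=-J\nu\cdot Jn .
$$
If $J\nu\cdot J\nu\ne0$, the only possible rate is
$$
\Gamma=4\,\Bigl|\operatorname{Im}\frac{J\nu\cdot Jn}{\sqrt{J\nu\cdot J\nu}}\Bigr| .
$$
For the easy-plane XXZ chain this is the rate in Theorem 5.3. For a fully anisotropic chain it vanishes at $n=\pm e_3$. So the usual jump operators $\sigma^\pm$ are never admissible there, whatever the field.

(iii) Formula (3.2) is a bidiagonal matrix product of bond dimension at most $N+1$. Under the hypothesis of Proposition 3.2, the expectation of any product of single-site observables can therefore be computed in $O(N^3)$ arithmetic operations.

*Remark 5.5.* The ends of type $(\lambda,n)$ depend continuously on $J$. So two ends with the same $\lambda$ give hidden time-reversal symmetry for XXZ and XXX chains as well. The choice $n=-n'=e_3$ is (1.4). For $J_1=J_2$ it reduces to the source and sink of [15, 16], with equal rates and opposite fields. For $J_1=J_2=J_3$ and general $n,n'$ the jump operators are those of the twisted isotropic chain of [5].

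*Remark 5.6.* (i) Theorem 5.1 classifies solvability in the sense of (1.3), required for all right fields. It does not exclude exact steady states of another form, or solutions of (1.3) for special right ends only. We have not solved twisted driving at arbitrary rates, nor the driving with both gain and loss at each end that is proposed in [16]. The theorem does show that an end with both gain and loss never satisfies (i).

(ii) For the XXZ chain, [20] finds a phase transition in the strength of the right field as $N\to\infty$. It would be interesting to derive the corresponding phase diagram of the XYZ chain from (3.3) and (3.9).

## References

1. Baxter, R.J., *Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I, II*, Ann. Phys. **76** (1973), 1–24, 25–47.
2. Derrida, B., Evans, M.R., Hakim, V., and Pasquier, V., *Exact solution of a 1D asymmetric exclusion model using a matrix formulation*, J. Phys. A **26** (1993), 1493–1517.
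3. Fagnola, F., and Umanità, V., *Generators of KMS symmetric Markov semigroups on B(h): symmetry and quantum detailed balance*, Comm. Math. Phys. **298** (2010), 523–547.
4. Frigerio, A., *Stationary states of quantum dynamical semigroups*, Comm. Math. Phys. **63** (1978), 269–276.
5. Karevski, D., Popkov, V., and Schütz, G.M., *Exact matrix product solution for the boundary-driven Lindblad XXZ chain*, Phys. Rev. Lett. **110** (2013), 047201.
6. Landi, G.T., Poletti, D., and Schaller, G., *Nonequilibrium boundary-driven quantum systems: models, methods, and properties*, Rev. Mod. Phys. **94** (2022), 045006.
7. Levasseur, T., and Smith, S.P., *Modules over the 4-dimensional Sklyanin algebra*, Bull. Soc. Math. France **121** (1993), 35–90.
8. Liu, X., and Chen, S., *Exact solution of a boundary-driven transverse-field Ising model with hidden time-reversal symmetry*, arXiv:2609.28994.
9. Olver, F.W.J., et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
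10. Popkov, V., and Prosen, T., *Exact steady state of a one-end driven XXZ spin chain with boundary field*, arXiv:2604.16102.
11. Popkov, V., Prosen, T., and Zadnik, L., *Exact nonequilibrium steady state of open XXZ/XYZ spin-1/2 chain with Dirichlet boundary conditions*, arXiv:1912.03282.
12. Popkov, V., Prosen, T., and Zadnik, L., *Inhomogeneous MPA and exact steady states of boundary driven spin chains at large dissipation*, arXiv:1905.09273.
13. Popkov, V., and Schütz, G.M., *Solution of the Lindblad equation for spin helix states*, arXiv:1702.04586.
14. Popkov, V., Zhang, X., and Prosen, T., *Boundary driven XYZ chain: exact inhomogeneous triangular matrix product ansatz*, arXiv:2112.05616.
15. Prosen, T., *Exact nonequilibrium steady state of a strongly driven open XXZ chain*, Phys. Rev. Lett. **107** (2011), 137201.
16. Prosen, T., *Matrix product solutions of boundary driven quantum chains*, J. Phys. A **48** (2015), 373001.
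17. Roberts, D., Lingenfelter, A., and Clerk, A.A., *Hidden time-reversal symmetry, quantum detailed balance and exact solutions of driven-dissipative quantum systems*, PRX Quantum **2** (2021), 020336.
18. Sklyanin, E.K., *Some algebraic structures connected with the Yang–Baxter equation. Representations of quantum algebras*, Funct. Anal. Appl. **17** (1983), 273–284.
19. Stannigel, K., Rabl, P., and Zoller, P., *Driven-dissipative preparation of entangled states in cascaded quantum-optical networks*, New J. Phys. **14** (2012), 063014.
20. Yao, M., Lingenfelter, A., Belyansky, R., Roberts, D., and Clerk, A.A., *Hidden time-reversal in driven XXZ spin chains: exact solutions and new dissipative phase transitions*, arXiv:2407.12750.
21. Zhang, X., Prosen, T., and Popkov, V., *Exact nonequilibrium steady states of boundary driven circuit with XYZ gates*, arXiv:2605.17018.
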